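\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ma}{\mathcal A}
\newcommand{\mb}{\mathcal B}
\newcommand{\ml}{\mathcal L}
\newcommand{\mg}{\mathcal G}
\newcommand{\mn}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The Paveri-Fontana equation]{Hydrodynamic limit for the Paveri-Fontana traffic equation and breakdown of local equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the kinetic traffic equation of Paveri-Fontana with an individual desired speed for each driver, and ask whether its solutions approach local equilibrium in the Euler scaling. With two desired speeds they do, for large and ill-prepared data and for all times. The limit is the entropy solution, shocks included, of a Lighthill--Whitham--Richards equation. With any three desired speeds local equilibrium can fail. At high density the spatially homogeneous equation has unstable equilibria and time-periodic solutions, so there is no $H$-theorem, and weak hydrodynamic limits need not be equilibria. Finally, for dilute analytic data and an arbitrary distribution of desired speeds, we derive a multi-class Lighthill--Whitham--Richards system, locally in time, with an error of first order in the Knudsen number.
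\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In Prigogine's kinetic theory of traffic \cite{PA}, the speeds of the vehicles relax to a distribution that is fixed in advance. Paveri-Fontana \cite{PF} removed this feature by giving each driver a desired speed $w$. Let $g=g(t,x,v,w)$ be the distribution of vehicles with position $x$, speed $v$ and desired speed $w$, and let $f=\int g\,dw$. As in \cite{CY}, we take the relaxation time and the probability of not passing to be constant and normalize them to one. In the Euler scaling the equation is
\begin{equation}\label{PF}
\pa_tg^\e+v\pa_xg^\e=\frac1\e Q(g^\e),\qquad Q(g)=-\pa_v\big((w-v)g\big)+Q_i(g),
\end{equation}
where
\[
Q_i(g)=f(v)\int(v_*-v)_+\,g(v_*,w)\,dv_*-g(v,w)\int(v-v_*)_+\,f(v_*)\,dv_*.
\]
Thus a vehicle accelerates towards $w$, and it takes the speed of a slower vehicle which it fails to pass.

Choi and Yun \cite{CY} replaced $w$ by the local mean speed, which gives a closed equation for $f$. They constructed global weak solutions of that equation and studied its limit towards strong solutions of the pressureless Euler system for well-prepared data. For \eqref{PF} itself, the derivations of macroscopic equations that we know are formal, and they presuppose that $g^\e$ is close to a local equilibrium. In this paper we prove that this holds in two regimes, and we show that it is false in general.

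\subsection{Formal derivation of the macroscopic equations}
The set $\D=\{w_-\le v\le w\le w_+\}$ is invariant, where $w_-$ and $w_+$ are the extreme desired speeds. We always work on this set. A Galilean transformation makes $w_-=0$. One more speed can be normalized by dilating $(x,v,w)$ and dividing the densities by the same factor.

Every function of $w$ is a collision invariant, so the conserved quantity is the whole marginal $\varrho=\int g\,dv$. If each $\varrho$ determines an equilibrium $M[\varrho]$, and if $g^\e\to M[\varrho]$, then
\begin{equation}\label{LWR}
\pa_t\varrho+\pa_x\mathcal J[\varrho]=0,\qquad \mathcal J[\varrho]=\int vM[\varrho]\,dv.
\end{equation}
This is a multi-class Lighthill--Whitham--Richards (LWR) system, with one conservation law for each desired speed.

For two desired speeds, $0$ and $1$, everything is explicit. The slow vehicles are at rest in the moving frame, with a density $a(x)$. The distribution $g_1^\e(t,x,v)$, $0<v<1$, of the fast ones solves
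\begin{equation}\label{two}
\e(\pa_t+v\pa_x)g_1^\e+\pa_v\big((1-v)g_1^\e\big)=\big(j^\e-(a+r^\e)v\big)g_1^\e,\qquad g_1^\e|_{v=0}=aj^\e,
\end{equation}
with $r^\e=\int g_1^\e\,dv$ and $j^\e=\int vg_1^\e\,dv$. The equilibrium of density $r$ is
\[
M_{a,r}(v)=aq\,e^{(a+r)v}(1-v)^{a+r-q-1},
\]
where its flux $q=q(a,r)$ is the unique root in $[0,r]$ of
\begin{equation}\label{flux}
\Xi(a,r,q):=a\int_0^1v\,e^{(a+r)v}(1-v)^{a+r-q-1}\,dv=1.
\end{equation}
The system \eqref{LWR} then reduces to
\begin{equation}\label{scalar}
\pa_tr+\pa_x\,q(a(x),r)=0.
\end{equation}

\subsection{Main results}
We use the following notation.
\begin{itemize}
\item For a measure $g$ on $\D$, the density is $\rho=\int dg$, the flux is $j=\int v\,dg$, and $|g|$ is the total variation norm.
\item $d_{BL}$ is the bounded Lipschitz distance between measures on $\D$.
\item For a function $U$ on $\mathbb T=\R/2\pi\mathbb Z$ with values in a Banach space, $\|U\|_\sigma=\sum_ke^{\sigma|k|}|\hat U(k)|$.
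\item $C$ is a constant which may change from line to line.
\end{itemize}

\begin{definition}
For a measure $g$ on $\D$ and $\phi\in C^1(\D)$, set
\[
\langle Q(g),\phi\rangle=\int(w-v)\pa_v\phi\,dg+\iint(v-v_*)_+\big(\phi(v_*,w)-\phi(v,w)\big)\,dg\,dg_*.
\]
A solution of \eqref{PF} is a measurable family $g(t,x)$ of nonnegative measures, of locally bounded mass, which satisfies \eqref{PF} and the initial condition in the sense of distributions. An equilibrium is a nonnegative measure with $Q(g)=0$.
\end{definition}

By the entropy solution of \eqref{scalar} we mean $r=\pa_xN$, where $N$ is the viscosity solution of
\begin{equation}\label{HJ}
\pa_tN+q(a(x),\pa_xN)=0,\qquad N(0,x)=\int_0^xr_0.
\end{equation}
For smooth $a$ this is Kruzhkov's solution, since both are the vanishing viscosity limit.

\begin{theorem}[Two desired speeds]\label{T1}
Let $a$ be bounded and Lipschitz on $\R$, with $\inf a>0$. Let $0\le g^\e_{1,0}\in L^\infty(\R\times(0,1))$, and suppose only that $\int g^\e_{1,0}\,dv$ converges in distributions to some $r_0\in L^\infty(\R)$. Then \eqref{two} has a unique global, nonnegative, locally bounded solution, and
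\[
g_1^\e\rightharpoonup M_{a(x),r(t,x)}(v)\quad\mbox{as Radon measures on }(0,\infty)\times\R\times[0,1],
\]
where $r$ is the entropy solution of \eqref{scalar} with datum $r_0$.
\end{theorem}

Our main result says that the restriction to two speeds is sharp.

\begin{theorem}[Three desired speeds]\label{T2}
Let $w_0<w_1<w_2$ be arbitrary, and consider the spatially homogeneous equation $\pa_tg=Q(g)$ with these desired speeds.
\begin{itemize}
\item[(i)] For suitable densities of the three classes there is a linearly unstable equilibrium.
\item[(ii)] For suitable densities there is a nonnegative time-periodic solution $g(t)$ whose flux $j(t)$ is not constant.
\item[(iii)] The solutions $g^\e(t,x)=g(t/\e)$ of \eqref{PF} have initial data independent of $\e$, and they converge weakly to a measure which is not an equilibrium.
\end{itemize}
\end{theorem}

In particular, no functional decreases strictly along all nonstationary solutions. The last theorem shows that such oscillations require a high density.

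\begin{theorem}[Dilute traffic]\label{T3}
Let $w_-=0$ and $w_+=1$. Every nonnegative measure $\varrho$ on $[0,1]$ of mass at most $1/24$ is the marginal of exactly one equilibrium $M[\varrho]$.

Let $g_0(x)$, $x\in\mathbb T$, be nonnegative measures on $\D$ with $\|g_0\|_\sigma\le1/25$, and let $0<T<\sigma$. For small $\e$, equation \eqref{PF} has a solution $g^\e$ on $[0,T]$ with datum $g_0$, and \eqref{LWR} has a solution $\varrho$ with datum $\int g_0\,dv$. Both are analytic in $x$, and
\[
\sup_{x\in\mathbb T}d_{BL}\big(g^\e(t,x),M[\varrho(t,x)]\big)\le C\big(\e+e^{-t/(2\e)}\big),\qquad0\le t\le T.
\]
\end{theorem}

\begin{remark}
The oscillations in Theorem \ref{T2} occur in a model with no reaction time, no vehicle length and no spatial dependence. The densities which we use are extreme: they are exponentially small in $R$, at most $R^{1/3}$, and equal to $R$, where $R$ is large. We do not decide whether the periodic solutions are stable, nor whether their mean flux differs from the equilibrium flux.
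\end{remark}

We describe the ideas of the proofs. For two speeds, a transformation of Hopf--Cole type turns \eqref{two} into a linear renewal equation. This acts as a monotone scheme for \eqref{HJ}, and local equilibrium comes from the case of equality in Jensen's inequality.

For Theorem \ref{T2} we take the slowest class to be very rare. It produces a thin tail of stopped fast vehicles. While it accelerates, the tail grows exponentially by capturing other vehicles, and it joins the bulk after an almost deterministic delay. With two classes this feedback is only weakly damped. An intermediate class holds back a part of the tail just before its arrival, and we show that this reverses the sign of the damping at frequencies of order $R^{1/3}$. A Hopf bifurcation follows. Theorem \ref{T3} rests on the fact that $Q_i$ is a bounded quadratic map when it is written for distribution functions in $v$, while the relaxation is then a strict contraction.

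Let us relate this to earlier work. The Cauchy problem for Paveri-Fontana's equation was studied in \cite{BB,Se}. Formal fluid equations were derived from it in \cite{He}, and multi-class LWR systems were proposed directly in \cite{BeC,WW}. Convergence to equilibrium has been investigated for other homogeneous traffic models \cite{DI,PSTV}. Persistent spatial waves are observed numerically in nonlocal discrete-velocity models \cite{BK}, and the recent multi-class version \cite{MGK} replaces the local collision terms by relaxation to a prescribed equilibrium. Hopf bifurcation in a different homogeneous kinetic model, of Becker--D\"oring type, was proved in \cite{PV}. The transformation in Section \ref{S3} is modeled on that of Hopf \cite{Ho} and on its analogues for two-velocity systems \cite{Ha,RW}. Hamilton--Jacobi limits of linear kinetic equations appear in \cite{BoC,Ca}, and we pass to the limit by the method of Barles and Souganidis \cite{BS}. The use of analytic norms in Euler limits goes back to Nishida \cite{Ni}.

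Section \ref{S2} collects some tools, and Section \ref{S3} proves Theorem \ref{T1}. Section \ref{S4} contains the spectral analysis for three speeds, from which Theorem \ref{T2} is deduced in Section \ref{S5}. Section \ref{S6} treats dilute traffic.

\section{Preliminaries: Auxiliary lemmas}\label{S2}
Write $g=g(dv,w)\mu(dw)$ with a reference measure $\mu$, and let $\varrho(w)$ be the mass of $g(\cdot,w)$. For $0<v<w$ set
\[
G(v,w)=g([0,v],w),\quad\bar G=\varrho-G,\quad B=\int_v^w\bar G,\quad F(v)=f([0,v]),\quad A=\int_0^vF.
\]
Then $Q_i(g)=Bf-Ag$. Let $\ma=(w-v)\pa_v$, with the inflow condition $G=0$ at $v=0$. Solving along characteristics shows that $e^{-t\ma}$ has norm at most $e^{-t/p}$ on $L^p(dv\,d\mu)$.

\begin{lemma}\label{L21}
The homogeneous equation is equivalent to $\pa_t\varrho=0$ and
\begin{equation}\label{cdf}
\pa_tG+\ma G=FB+A\bar G.
\end{equation}
Moreover,
\begin{equation}\label{mom}
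\int B\,d\mu-A=j-\rho v,\qquad\langle Q(g),v\rangle=\int(w-v)\,dg-\rho\int v^2\,dg+j^2.
\end{equation}
\end{lemma}
\begin{proof}
A collision changes $G(v,w)$ when a speed $v'>v$ drops to $v_*\le v$. Its rate is $(v'-v)+(v-v_*)$, which gives the two terms in \eqref{cdf}. The identities \eqref{mom} follow from $y_+-(-y)_+=y$ and $\iint(v-v_*)_+^2\,dg\,dg_*=\rho\int v^2dg-j^2$.
\end{proof}

\begin{lemma}\label{L22}
For every nonnegative datum the homogeneous equation has a unique global nonnegative solution. Every nonnegative $\varrho$ is the marginal of at least one equilibrium.
\end{lemma}
\begin{proof}
The map $Q_i$ is bounded and quadratic in total variation, and $Q_i(g)+Cg\ge0$ if $g\ge0$ and $C\ge\sup A$. Picard iteration and conservation of mass give the first claim. By uniqueness and compactness, the semiflow is weakly continuous on the compact convex set of nonnegative measures with marginal $\varrho$. The Schauder--Tychonoff theorem gives solutions of period $1/n$, and any limit of them is an equilibrium.
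\end{proof}

We shall use two known results. The first is in \cite{Ba,CL}.

\begin{proposition}\label{P21}
Suppose that $\mathcal H(\cdot,0)$ is bounded and
\[
|\mathcal H(x,p)-\mathcal H(y,p')|\le C|p-p'|+C(1+|p|)|x-y|.
\]
Then $\pa_tN+\mathcal H(x,\pa_xN)=0$ with Lipschitz data has a unique viscosity solution which is Lipschitz on each strip $[0,T]\times\R$, and it has finite speed of propagation. If the data are bounded, this solution lies above every bounded upper semicontinuous subsolution, and below every bounded lower semicontinuous supersolution, with the same data.
\end{proposition}

Recall from \cite{EN} that the essential growth bound of a semigroup does not change under compact perturbations of the generator. In a closed half-plane to the right of this bound, the spectrum of the generator consists of finitely many eigenvalues of finite multiplicity. Part (i) below is the center manifold theorem \cite{MR}. Part (ii) is the theorem on Hopf bifurcation at a nonzero crossing number \cite{CMY,Iz}, which needs neither simplicity nor nonresonance.

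\begin{proposition}\label{P22}
Consider $\dot p+\ma p=\mn(p,b)$ in a real Hilbert space, where $-\ma$ generates a $C_0$-semigroup, $\mn$ is smooth, and $\mn(0,b)=0$. Let $\ml_b$ be the linearization at $0$. Suppose that $\ml_{b_*}$ has negative essential growth bound and no spectrum in $\{\re\lambda>0\}$. Let $X_c$ be the spectral subspace of its imaginary eigenvalues.
\begin{itemize}
\item[(i)] Near $(0,b_*)$ there are locally invariant manifolds $p=\xi+\Phi(\xi,b)$, $\xi\in X_c$, of any finite smoothness, with $\Phi(0,b)=0$ and $D_\xi\Phi(0,b_*)=0$. The eigenvalues of the reduced equation at $\xi=0$ are those of $\ml_b$ near the imaginary axis.
\item[(ii)] Suppose also that $\ml_{b_*}$ is invertible, and that for $b\ne b_*$ near $b_*$ the operator $\ml_b$ has no imaginary eigenvalue and has unstable eigenvalues exactly when $b>b_*$. Then the reduced equation has nonconstant periodic solutions $\xi_n$, at parameters $b_n\to b_*$, with $\sup_t|\xi_n|\to0$.
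\end{itemize}
\end{proposition}

\section{Global-in-time hydrodynamic limit: Proof of Theorem \ref{T1}}\label{S3}
A vehicle which starts from rest has, after a time $\e\theta$, the speed $v=1-e^{-\theta}$, and it has covered the distance $\e\ell$ with $\ell=\theta-v$. We regard $v$ and $\theta$ as functions of $\ell\in(0,\infty)$. Since $d\ell=v\,dv/(1-v)$,
\[
\Xi(a,r,q)=\int_0^\infty ae^{q\theta-(a+r)\ell}\,d\ell,\qquad(1-v)M_{a,r}=aq\,e^{q\theta-(a+r)\ell}.
\]
The function $\Xi$ increases strictly in $q$, and $\Xi(a,r,0)\le1\le\Xi(a,r,r)$. Hence \eqref{flux} defines $q$, and $\int vM_{a,r}=q$. Integrating $((1-v)M_{a,r})'=(q-(a+r)v)M_{a,r}$ gives $\int M_{a,r}=r$.

Let $\langle\cdot\rangle$ be the mean with respect to the probability density $ae^{q\theta-(a+r)\ell}$. As $e^{q\theta}$ is nondecreasing, $\langle\theta\rangle\ge\langle\ell\rangle\ge(a+r)^{-1}$. Therefore
\[
0\le\pa_rq=\frac{\langle\ell\rangle}{\langle\theta\rangle}\le1,\qquad|\pa_aq|=\frac{|\langle\ell\rangle-1/a|}{\langle\theta\rangle}\le2+\frac ra,
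\]
and Proposition \ref{P21} applies to $\mathcal H(x,p)=q(a(x),p_+)$.

\subsection{A renewal inequality}
Given a solution of \eqref{two}, define $N^\e$ by $\pa_xN^\e=r^\e$, $\pa_tN^\e=-j^\e$ and $N^\e(0,0)=0$. Set $H=e^{N^\e/\e}$ and $h=Hg_1^\e$. Since $\e(\pa_t+v\pa_x)H=(r^\e v-j^\e)H$, we obtain the linear problem
\begin{equation}\label{lin}
\e(\pa_t+v\pa_x)h+\pa_v((1-v)h)=-avh,\qquad h|_{v=0}=aj_h,\qquad j_h:=\int vh\,dv,
\end{equation}
together with
\begin{equation}\label{H}
\e\pa_xH=\int h\,dv,\qquad\e\pa_tH=-j_h.
\end{equation}
Let $\ell_t$ be the value of $\ell$ at which $\e\theta=t$, and put
\[
\bar k^\e(\ell)=\exp\Big(-\int_0^\ell a(x-\e s)\,ds\Big),\qquad k^\e=-\pa_\ell\bar k^\e.
\]
Integration along characteristics gives
\begin{equation}\label{char}
(1-v)h(t,x,v)=k^\e(\ell)\,j_h(t-\e\theta,x-\e\ell)\qquad\mbox{for }\ell<\ell_t,
\end{equation}
while for $\ell>\ell_t$ the value of $h$ is determined by the initial data. Thus $j_h$ solves a Volterra equation with a bounded nonnegative kernel, and \eqref{lin} has a unique locally bounded solution. It is nonnegative and has finite speed of propagation.

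Conversely, given this $h$, define $H$ by \eqref{H} and its initial value $H_0$. Then $H>0$, because $(\pa_t+\pa_x)H\ge0$, and $h/H$ solves \eqref{two}. This proves existence and uniqueness. The remaining assertion is local, so we may assume that the data vanish outside a fixed interval. Then $N^\e$ is uniformly bounded.

\begin{lemma}
Let $Z^\e_\ell(t,x)=\e^{-1}\big(N^\e(t-\e\theta,x-\e\ell)-N^\e(t,x)\big)$. Then
\begin{equation}\label{ren}
\int_0^{\ell_t}k^\e e^{Z^\e_\ell}\,d\ell\le1\le\int_0^\infty k^\e e^{Z^\e_{\min(\ell,\ell_t)}}\,d\ell.
\end{equation}
\end{lemma}
\begin{proof}
We integrate $j_h/\e$ over $(0,t)$ and use \eqref{H} and \eqref{char}:
\[
H_0(x)-H(t,x)=\int_0^{\ell_t}k^\e\big(H_0(x-\e\ell)-H(t-\e\theta,x-\e\ell)\big)d\ell-\int_0^\infty\chi\,\bar k^\e\,\pa_\ell\big(H_0(x-\e\ell)\big)d\ell.
\]
The last term is the contribution of the characteristics which start at time zero. Here $\chi(\ell)\in[0,1]$ is the fraction of the mass at $x-\e\ell$ whose characteristics reach $x$ by time $t$, so that $\chi=1$ for $\ell<\ell_t$. After an integration by parts on $(0,\ell_t)$,
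\[
H(t,x)-\int_0^{\ell_t}k^\e H(t-\e\theta,x-\e\ell)\,d\ell=\bar k^\e(\ell_t)H_0(x-\e\ell_t)+\int_{\ell_t}^\infty\chi\,\bar k^\e\,\pa_\ell\big(H_0(x-\e\ell)\big)d\ell.
\]
The right side lies between $0$ and $\bar k^\e(\ell_t)H_0(x-\e\ell_t)$. Dividing by $H(t,x)$ gives \eqref{ren}.
\end{proof}

\subsection{Convergence of the density}
The function $N^\e$ is nonincreasing in $t$ and nondecreasing in the direction $(1,1)$. Hence $N^\e(0,x-t)\le N^\e(t,x)\le N^\e(0,x)$. The monotone functions $N^\e(0,\cdot)$ converge uniformly to $N(0,\cdot)$, so the upper and lower half-relaxed limits $\overline N$ and $\underline N$ of $N^\e$ both have this initial value.

Let $\phi$ be smooth, and let $\overline N-\phi$ have a strict local maximum at a point with $t>0$. By monotonicity, $0\le-\pa_t\phi\le\pa_x\phi$ there. Along a subsequence, $N^\e-\phi$ attains its maximum over a fixed ball at points $(t_\e,x_\e)$ converging to that point. At $(t_\e,x_\e)$ we have $\limsup Z^\e_\ell\le-\theta\pa_t\phi-\ell\pa_x\phi$ for fixed $\ell$. Since $\theta-\ell\le1$, monotonicity also gives
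\[
Z^\e_\ell\le\e^{-1}\big(N^\e(t_\e,x_\e+\e)-N^\e(t_\e,x_\e)\big)\le C\qquad\mbox{for all }\ell\le\ell_{t_\e}.
\]
The second inequality in \eqref{ren} and the reverse Fatou lemma yield $\Xi(a,\pa_x\phi,-\pa_t\phi)\ge1$, that is, $\pa_t\phi+q(a,\pa_x\phi)\le0$.

At a strict local minimum of $\underline N-\phi$, the first inequality in \eqref{ren} and Fatou's lemma give the opposite inequality. By Proposition \ref{P21}, $N^\e\to N$ locally uniformly. Consequently $r^\e\rightharpoonup r$ and $j^\e\rightharpoonup j:=q(a,r)$ as measures.

\subsection{Convergence to local equilibrium}
Put $k=ae^{-a\ell}$ and $Z_\ell=j\theta-r\ell$. Then $Z^\e_\ell\rightharpoonup Z_\ell$ as measures, and $\int_0^\infty ke^{Z_\ell}d\ell=1$ almost everywhere. Let $\mathcal E(y|y')=e^y-e^{y'}-e^{y'}(y-y')\ge0$. Take $0\le\phi\in C_c((0,\infty)\times\R)$, and let $\tilde Z_\ell=\tilde j\theta-\tilde r\ell$, where $\tilde j,\tilde r$ are mollifications of $j,r$. The first inequality in \eqref{ren} gives, for each $L$,
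\[
\limsup_{\e\to0}\iint\phi\int_0^Lk\,\mathcal E(Z^\e_\ell|\tilde Z_\ell)\,d\ell\,dxdt\le\iint\phi\int_0^Lk\,\mathcal E(Z_\ell|\tilde Z_\ell)\,d\ell\,dxdt+Ce^{-L\inf a}.
\]
The right side can be made arbitrarily small. Hence $Z^\e\to Z$ locally in measure in $(t,x,\ell)$.

Now consider
\[
n^\e(s,y)=\e^{-1}\big(N^\e(t+\e s,x+\e y)-N^\e(t,x)\big).
\]
Along any sequence $\e\to0$, the points $(s,y)$ for which $n^\e(s,y)\to ry-js$ locally in measure in $(t,x)$ form an additive group. After passing to a subsequence, this group contains $(-\theta,-\ell)$ for almost every $\ell$. Since $\theta$ is strictly concave, the sums of two such points fill a set of positive measure. By Steinhaus' theorem the group is $\R^2$. A diagonal argument and monotonicity now give a subsequence along which, for almost every $(t,x)$, $n^\e\to ry-js$ locally uniformly in $(s,y)$.

By \eqref{char},
\[
(1-v)g_1^\e(t+\e s,x+\e y,v)=(1+o(1))\,k\,e^{n^\e(s-\theta,y-\ell)-n^\e(s,y)}\,(-\pa_sn^\e)(s-\theta,y-\ell)
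\]
on compact subsets of $\{v<1\}$. The last factor is nonnegative and converges weakly to $j$, and the others converge uniformly. So $g_1^\e(t+\e s,x+\e y,v)\rightharpoonup M_{a(x),r(t,x)}(v)$ in the variables $(s,y,v)$, for almost every $(t,x)$. We average in $(s,y)$, integrate in $(t,x)$, and apply Fatou's lemma. This shows that every weak limit of $g_1^\e$ is at least $M_{a,r}$. Both measures have the density $r$, so they are equal. \qed

\section{An unstable equilibrium for three desired speeds}\label{S4}
We normalize the desired speeds to $w_0=0$, $w_1=1$, $w_2=W$, and denote the densities of the classes by $a,b,R$. The first class is the measure $a\delta_{(0,0)}$, and the other two carry the index $i=1,2$. Put
\[
z=c_1=1-v,\qquad c_2=W-v,\qquad c=W-1,\qquad\tau(v)=\int_0^v\frac{dv'}{W-v'},\qquad S=\tau(1).
\]
The number $R$ is large, and
\begin{gather*}
u_*=1+\Big(\frac{1.3\,c\log R}R\Big)^{1/2},\qquad a=\exp\Big(-R\int_0^1\frac{u_*-v}{c_2}\,dv\Big),\qquad0\le b\le R^{1/3},\\
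\eta=b/R,\qquad z_0=R^{-0.45},\qquad z_1=R^{-1/2}/\log R.
\end{gather*}
Constants do not depend on $R$ or $b$, and $o(1)$ refers to $R\to\infty$, uniformly in $b$.

\subsection{Estimates for the equilibria}
By Lemma \ref{L21}, an equilibrium satisfies $c_iG_i'=FB_i+A\bar G_i$. Since $av\le A$ and $B_i\le c_i\bar G_i$, the function $\bar G_i$ is positive on $[0,w_i)$ and vanishes at $w_i$ at least like a positive power of $c_i$. So class $i$ has a continuous positive density $g_i$ on $[0,w_i)$ and no atom. (If $b=0$, this applies to the normalized distribution of class $1$.) The functions $J_i=c_ig_i$ satisfy
\begin{equation}\label{eq}
J_i=FB_i+A\bar G_i,\qquad J_i'=B_i(g_1+g_2)-Ag_i,\qquad J_i(0)=aj_i,
\end{equation}
where $j_i=B_i(0)$. With $\rho=a+b+R$ and $u=j/\rho$, \eqref{mom} gives
\begin{equation}\label{eq2}
B_2=\rho(u-v)-B_1+A,\qquad J_2'=\big(\rho(u-v)-B_1\big)g_2+B_2g_1.
\end{equation}
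We call the equilibrium \emph{admissible} if $|u-u_*|\le R^{-3/5}$. We write $d=u-1$, so that $z_1\ll R^{-1/2}\ll d\ll z_0$, and we set $m=B_2g_1/J_2$.

\begin{lemma}\label{L41}
An admissible equilibrium has the following properties.
\begin{itemize}
\item[(i)] On $[0,1]$ we have $A=o(1)$, $R(d+z)\le B_2\le(1+o(1))R(d+z)$, and
\[
J_2'\ge R(d+z)g_2,\qquad F+\int_0^vJ_2\le CR^{-1/2}J_2,\qquad J_1\le\eta J_2.
\]
\item[(ii)] $J_2\asymp R^{0.85}$ for $0\le z\le2z_1$. Also $\int_1^Wg_2\sim R$ and $\int_1^W(\tau-S)g_2\le CRd$.
\item[(iii)] For $z\ge z_0$ we have $A\le R^{-10}$, $B_1=(1+o(1))bz$, $J_1=(1+o(1))\eta J_2$, and $m=(1+o(1))b$.
\item[(iv)] If a function $y$ on $(0,1)$ satisfies $z|y|\le\eta J_2$ and $\int_{z<z_1}|y|\le b\log^2R$, then
\[
\int_{z<z_0}\frac{B_2|y|}{J_2}=o(1),\qquad\int_0^1\frac{|y|}{J_2}\le R^{-1/2}.
\]
This holds in particular for $y=g_1$.
\item[(v)] $|u-u_*|\le CR^{-2/3}$.
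\end{itemize}
Moreover, for $b=0$ every equilibrium is admissible.
\end{lemma}
\begin{proof}
Since $B_1\le bz$, \eqref{eq2} gives the lower bounds for $B_2$ and $J_2'$. These and $FB_2\le J_2$ give the bound for $F+\int_0^vJ_2$. The ratio $\chi=J_1/J_2$ solves
\begin{equation}\label{ratio}
\chi'=\Big(\frac{B_1}{B_2}-\chi\Big)\frac{B_2(g_1+g_2)}{J_2}-A\chi\Big(\frac1z-\frac1{c_2}\Big),\qquad\chi(0)=\frac{B_1(0)}{B_2(0)}.
\end{equation}
As $B_1/B_2\le\eta$, we get $\chi\le\eta$.

On $(1,W)$, \eqref{eq2} shows that $g_2=C_0\gamma$ for a constant $C_0$, where
\[
\gamma(v)=\rho^n\,\Gamma(n)^{-1}c_2^{\,n-1}e^{-\rho c_2},\qquad n=\rho(c-d).
\]
This is a probability density on $(-\infty,W)$ with mean $u$ and variance $O(1/R)$, so $\int_1^W\gamma\to1$. By Stirling's formula, $\gamma(1)\asymp R^{1/2}e^{-\rho d^2/(2c)}\asymp R^{-0.15}$. Hence $\int_0^1g_2\le CR^{-1/2}J_2(1)=o(C_0)$, and therefore $C_0\sim R$ and $J_2(1)\asymp R^{0.85}$. It follows that $A(1)=\int_0^1F\le CR^{-0.15}$, and \eqref{eq2} completes (i). Next,
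\[
J_2(1)-J_2(1-2z_1)\le\int_{z<2z_1}B_2(g_1+g_2)\le CRd\,\big(b+z_1J_2(1)\big)=o(R^{0.85}).
\]
The last bound in (ii) follows from $\tau-S\le(v-1)/c_2$ and the Cauchy--Schwarz inequality.

By (i), $J_2\le J_2(1)e^{-Rz^2/(2W)}$, which gives the bound for $A$ in (iii). Also $0\le bz-B_1\le\int_0^1J_1\le CbR^{-0.65}$. Thus $B_1/B_2=(1+o(1))\eta$ for $z\ge z_0$. Since $B_2g_2/J_2\ge1$, \eqref{ratio} gives $\chi=(1+o(1))\eta$ there, and (iii) follows.

To prove (iv) we split the integrals at $z=z_1$. They are bounded by
\[
Cb(z_0+d\log R)+CRd\,bR^{-0.85}\log^2R\qquad\mbox{and}\qquad C\eta\log R+CbR^{-0.85}\log^2R.
\]
This suffices because $1/2+1/3<0.85$. Finally, integrating \eqref{eq2} gives
\[
\log\frac{J_2(1)}{aj_2}=\int_0^1\Big(\frac{\rho(u-v)-B_1}{c_2}+m\Big)dv=R\int_0^1\frac{u-v}{c_2}\,dv+O(R^{1/3}).
\]
By the choice of $a$, this says that $RS(u-u_*)=O(R^{1/3})$, which is (v).

If $b=0$, then $c_2g_2=a\rho u\exp\int_0^v\rho(u-v')/(W-v')\,dv'$. The mass of this function increases with $u$. At $u=u_*\pm R^{-3/5}$ it equals $\exp(\pm SR^{2/5}+O(\log R))$. Since the mass is $R$, the equilibrium is admissible.
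\end{proof}

\subsection{The linearized equation}
Let $P_1$ and $P_2$ be the distribution functions of the two classes, normalized to mass one. Equation \eqref{cdf} becomes
\begin{equation}\label{semi}
\pa_tP_i+c_i\pa_vP_i=F\int_v^{w_i}(1-P_i)+(1-P_i)\int_0^vF,\qquad F=a+bP_1+RP_2,
\end{equation}
where $P_1=1$ for $v\ge1$. This is a semilinear equation in $X=L^2(0,1)\times L^2(0,W)$, and its right side is a continuous polynomial in $(P,b)$. Let $\ml$ be its linearization at an equilibrium.

\begin{lemma}\label{L42}
The essential growth bound of $\ml$ is at most $-1/4$.
\end{lemma}
\begin{proof}
Up to compact integral operators, the linearized equation is
\[
\pa_tp_i+c_i\pa_vp_i=-Ap_i+\beta_i(bp_1+Rp_2),\qquad0\le\beta_i\le c_i,
\]
with $p_1=0$ for $v>1$. For $E=\sum_i\int e^{-\Lambda v}p_i^2$ we obtain
\[
\frac12\dot E\le-\frac12E-\frac\Lambda2\sum_i\int e^{-\Lambda v}c_ip_i^2+\sum_i\int e^{-\Lambda v}c_i|p_i|\big(b|p_1|+R|p_2|\big).
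\]
We use $c_1\le c_2$ and $bc_2|p_1p_2|\le p_1^2/4+b^2Wc_2p_2^2$. For large $\Lambda$ this gives $\dot E\le-E/2$.
\end{proof}

For the rest of this section the equilibrium is admissible and $b>0$. We use the unknown $Y=(bp_1,Rp_2)$, and write
\[
\delta F=Y_1+Y_2,\qquad\delta A=\int_0^v\delta F,\qquad\delta B_i=-\int_v^{w_i}Y_i,\qquad\delta j=-\int_0^W\delta F.
\]
Then $\delta B_1+\delta B_2-\delta A=\delta j$. Let $\re\lambda\ge0$ and $\alpha\in\{0,1\}$, and let $Y$ solve
\begin{equation}\label{res}
(\lambda-\ml)Y=\alpha\,\mathfrak s,\qquad\mathfrak s=\big(0,\,J_2(0)\mathbf 1_{(0,1)}\big).
\end{equation}
Explicitly, $Y_i(0)=0$ and
\begin{equation}\label{res2}
c_iY_i'+(\lambda+A)Y_i=B_i\delta F+F\delta B_i+\bar G_i\delta A+\alpha\mathfrak s_i.
\end{equation}
Near $v=w_i$ this has the form $c_iY_i'+(\lambda+A-B_i)Y_i=O(c_i^{\varsigma})$, where $\re(\lambda+A-B_i)\ge2\varsigma$ for some $\varsigma>0$ depending on the equilibrium. Hence $Y_i$ and $c_iY_i'$ are $O(c_i^\varsigma)$. In particular $y_i=Y_i'$ is integrable with $\int y_i=0$, and the quantities
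\[
K=\sup_{[0,1)}|\psi|+R^{-1/3}|\delta j|,\qquad K_1=\sup_{[0,1)}\frac{z|y_1|}{\eta J_2},\qquad\mbox{where }\psi=\frac{y_2}{g_2},
\]
are finite.

\begin{lemma}\label{L43}
The following statements hold for large $R$, uniformly in $\lambda$.
\begin{itemize}
\item[(i)] For $0\le v<1$,
\[
\psi(v)=\alpha e^{-\lambda\tau}+\delta j\int_0^\tau e^{-\lambda s}ds+\int_0^{\min(v,1-z_0)}e^{-\lambda(\tau(v)-\tau(v'))}\,mD\,dv'+o(1)K.
\]
Here $D$ is the solution on $\{z\ge z_0\}$ of
\begin{equation}\label{D}
zD'+(\lambda+\kappa)D=-\lambda\frac c{c_2}\psi,\qquad D(0)=0,
\end{equation}
with a real coefficient $\kappa=(1+o(1))Rz^2/c_2$. On this set
\[
|D|\le CK\min\Big\{1,\frac{|\lambda|}{Rz^2}\Big\},\qquad|\psi'|\le C(|\lambda|+R^{1/3})K.
\]
\item[(ii)] If $|\lambda|\le R^{0.4}$, then $|\psi(1^-)|\le o(1)(K+\alpha)$.
\item[(iii)] If $\alpha=0$, and either $\delta j=0$ or $\lambda=0$, then $Y=0$.
\end{itemize}
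\end{lemma}
\begin{proof}
Differentiating \eqref{res2} away from $v=1$ gives
\begin{equation}\label{y}
\lambda y_i+(c_iy_i)'+Ay_i=B_i(y_1+y_2)+(g_1+g_2)\delta B_i-g_i\delta A,
\end{equation}
and the boundary values are $w_iy_i(0)=a\,\delta B_i(0)+\alpha\mathfrak s_i(0^+)$. We use Lemma \ref{L41} throughout.

\emph{Step 1: the intermediate class.} Since $\delta B_1(v)=-\int_0^1\min(z,1-v')y_1(v')\,dv'$,
\begin{equation}\label{dB}
|\delta B_1|\le\int_0^1z|y_1|\le CK_1\eta R^{0.35}\le CK_1R^{-0.31}.
\end{equation}
We claim that $\delta A=\int_0^v(v-v')(y_1+y_2)\,dv'$ satisfies
\begin{equation}\label{dA}
|\delta A|\le(K+o(1)K_1)A\qquad\mbox{on }[0,1].
\end{equation}
The contribution of $y_2$ is at most $KA$. For $z\ge z_1$ we have $|y_1|\le CK_1\eta g_2/z_1=o(1)K_1g_2$. For $z\le z_1$ the contribution of $y_1$ is at most $CK_1R^{-0.31}$, whereas
\begin{equation}\label{Alow}
A\ge R^{0.85}z_1^2/C=R^{-0.15}/(C\log^2R)
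\end{equation}
by Lemma \ref{L41}(ii). This proves \eqref{dA}.

Lemma \ref{L41}(i) gives $\int_0^vB_1g_2\le\eta J_2$ and $\int_0^vB_1J_2/z\le b\int_0^vJ_2=o(1)J_2$. By \eqref{eq} it follows that $\int_0^vAg_1\le3\eta J_2$. We take absolute values in \eqref{y} for $i=1$ and integrate:
\begin{align*}
z|y_1|+\int_0^vA|y_1|&\le F\sup|\delta B_1|+\int_0^v\big(B_1|y_1|+B_1|y_2|+g_1|\delta A|\big)\\
&\le\big(CK+o(1)K_1\big)\eta J_2.
\end{align*}
Hence $K_1\le CK$. By \eqref{Alow} we also get $\int_{z<z_1}|y_1|\le CKb\log^2R$, so Lemma \ref{L41}(iv) applies to a multiple of $y_1$.

\emph{Step 2: the fast class.} Equations \eqref{y} and \eqref{eq} give
\begin{equation}\label{psi}
\psi'+\frac\lambda{c_2}\psi=\frac{\delta j}{c_2}+\frac{B_2}{J_2}(y_1-g_1\psi)+E_2,\qquad E_2=\frac{g_1}{J_2}\delta B_2-\frac{\delta B_1}{c_2}.
\end{equation}
On $[0,1]$ we have $|\delta B_2|=|\delta j-\delta B_1+\delta A|\le CR^{1/3}K$. Therefore
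\begin{equation}\label{err}
|\psi(0)-\alpha|+\int_0^1|E_2|+\int_{z<z_0}\frac{B_2}{J_2}|y_1-g_1\psi|=o(1)K,
\end{equation}
and $|E_2|\le R^{1/3}K$ for $z\ge z_0$.

For $z\ge z_0$ put $\psi_1=y_1/g_1$ and $\Delta=\psi_1-\psi$. Then $|\Delta|\le CK$, and the middle term on the right of \eqref{psi} is $m\Delta$. This gives the bound for $\psi'$. The equation for $\psi_1$ is
\begin{equation}\label{psi1}
z\psi_1'+\lambda\psi_1=-\kappa_0\Delta+E_1,\qquad\kappa_0=\frac{B_1g_2}{g_1},\qquad E_1=\frac{g_1+g_2}{g_1}\delta B_1-\delta A.
\end{equation}
Here $\kappa_0=(1+o(1))Rz^2/c_2$, and $|E_1|\le CKR^{0.35}z$ by \eqref{dB} and \eqref{dA}. Let $\kappa=\kappa_0+zm=(1+o(1))\kappa_0$. Subtracting $z$ times \eqref{psi} from \eqref{psi1}, we find
\[
z\Delta'+(\lambda+\kappa)\Delta=-\lambda\frac c{c_2}\psi+O(KR^{0.35}z).
\]
Now $\re(\lambda+\kappa)\ge Rz^2/(2W)$, and negative powers of $z$ increase with $v$. By comparison,
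\[
|\Delta-D|\le CK\Big(e^{-Rz_0v/(2W)}+\frac{R^{-0.65}}z\Big),\qquad|D|\le\frac{CK|\lambda|}{Rz^2}.
\]
The first bound gives $|D|\le CK$ and $\int_{z>z_0}m|\Delta-D|=o(1)K$. Duhamel's formula for \eqref{psi} and \eqref{err} then prove (i).

\emph{Step 3: conservation of mass.} By \eqref{res2}, $\psi(1^+)=\psi(1^-)-\alpha J_2(0)/J_2(1)$, and $J_2(0)/J_2(1)=o(1)$. On $(1,W)$ we have $c_2\psi'+\lambda\psi=\delta j$, so that
\[
|\psi(v)-\psi(1^+)|\le(\tau-S)\,|\delta j-\lambda\psi(1^+)|.
\]
We insert this into $\int_0^Wg_2\psi=0$. Since $\int_0^1g_2\le CR^{0.35}$,
\[
|\psi(1^+)|\le CR^{-0.65}K+Cd\,\big(|\delta j|+|\lambda||\psi(1^+)|\big).
\]
This proves (ii).

\emph{Step 4: proof of (iii).} Let $\alpha=0$. It suffices to show that $K=0$, for then $y_1=0$ by Step 1 and $y_2=0$ by Step 3. If $\lambda=0$, then $D=0$ and $\psi=\delta j\,\tau+o(1)K$. Thus (ii) gives $\delta j=o(1)K$, and $K=o(1)K$.

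Suppose instead that $\delta j=0$. Choose $\omega(v)=CKR^{-0.65}/z$ so that $\omega\ge|E_1|/\kappa_0$, and let $\Psi=\max\{|\psi|,|\psi_1|-\omega\}$ on $\{z\ge z_0\}$. Where the first entry is the larger, \eqref{psi} gives $\Psi'\le m\omega+|E_2|$. Elsewhere \eqref{psi1} gives $\Psi'\le0$. Since $\psi_1(0)=\delta B_1(0)/j_1=o(1)K$, we obtain $\Psi=o(1)K$. By \eqref{psi} and \eqref{err}, again $K=o(1)K$.
\end{proof}

\subsection{An eigenvalue in the right half-plane}
\begin{proposition}\label{P41}
There is $\beta\in(0,1)$ such that, for large $R$ and $b=\beta R^{1/3}$, the linearization at any admissible equilibrium has an eigenvalue with positive real part.
\end{proposition}
\begin{proof}
For $\omega>0$ let
\[
n(\zeta)=\frac{i\omega}{i\omega+\zeta^2/c},\qquad I=\int_0^\infty n(\zeta)\big(1-e^{-i\omega\zeta/c}\big)d\zeta.
\]
With $\nu=\omega^{3/2}c^{-1/2}$, a change of variables gives
\[
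\re I=\sqrt{c\omega}\int_0^\infty\frac{1-\cos\nu s-s^2\sin\nu s}{1+s^4}\,ds\le\sqrt{c\omega}\Big(C\nu-\frac\nu2\log\frac1\nu\Big)
\]
for small $\nu$, as one sees by splitting the integral at $s=1/\nu$. We fix $\omega$ so that $\re I<0$. From now on constants may depend on $\omega$ but not on $\beta$, and $R$ is large depending on $\beta$.

Let $\lambda_0$ be a point of $(2\pi i/S)\mathbb Z$ nearest to $i\omega R^{1/3}$. Set
\[
\lambda_*=\lambda_0-\beta I/S,\qquad\mathcal U=\{|\lambda-\lambda_*|\le\tfrac12\re\lambda_*\}.
\]
The disc $\mathcal U$ lies in the open right half-plane, and its radius is a fixed multiple of $\beta$. Suppose that it contains no eigenvalue. By Lemma \ref{L42} we can solve \eqref{res} with $\alpha=1$ for $\lambda\in\mathcal U$, and $\Theta(\lambda)=\delta j/\lambda$ is holomorphic near $\mathcal U$.

Put $\zeta=R^{1/3}z$. Then $m\,|dv|=(1+o(1))\beta\,d\zeta$ and $|D|\le CK\min\{1,\zeta^{-2}\}$, so the last integral in Lemma \ref{L43}(i) is $O(\beta)K$. For small $\beta$ we conclude that $K\le C(1+|\Theta|)$. Since $e^{\lambda_0S}=1$, we also get
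\[
\psi=e^{i\omega\zeta/c}+\Theta\big(1-e^{i\omega\zeta/c}\big)+\big(O(\beta)+o(1)\big)(1+|\Theta|)
\]
for $\zeta$ in compact subsets of $(0,\infty)$, with a constant in $O(\beta)$ independent of the subset. On such sets $|\pa_\zeta\psi|\le CK$, and \eqref{D} shows that $\tilde D=D+n\psi$ satisfies
\[
-R^{-1/3}\zeta\pa_\zeta\tilde D+(i\omega+\zeta^2/c)\tilde D=o(1)K,\qquad|\tilde D|\le CK.
\]
Integrating in the direction of decreasing $\zeta$, we find $D=-n\psi+o(1)K$ locally uniformly. Together with the integrable bound for $D$, this gives
\begin{align*}
&\int_0^{1-z_0}e^{-\lambda(S-\tau)}mD\,dv\\
&\quad=-\beta\int_0^\infty n\Big(1+\Theta\big(e^{-i\omega\zeta/c}-1\big)\Big)d\zeta+O(\beta^2)(1+|\Theta|)\\
&\quad=\beta I\Theta+O(\beta)+O(\beta^2)|\Theta|.
\end{align*}
We now let $v\to1$ in Lemma \ref{L43}(i), and use Lemma \ref{L43}(ii) and $1-e^{-\lambda S}=S(\lambda-\lambda_0)+O(\beta^2)$. The result is
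\[
\big|1+S(\lambda-\lambda_*)\Theta(\lambda)\big|\le C\beta+C\beta^2|\Theta(\lambda)|\qquad\mbox{on }\mathcal U.
\]
For small $\beta$ this gives $|\Theta|\le C/\beta$ on $\pa\mathcal U$ and $|\Theta(\lambda_*)|\ge1/(C\beta^2)$. These bounds contradict the maximum principle.
\end{proof}

\section{Time-periodic solutions: Proof of Theorem \ref{T2}}\label{S5}
We fix $\beta$ and a large $R$ as in Proposition \ref{P41}, and let $b$ run from $0$ to $b_1=\beta R^{1/3}$. Call $P\in X$ \emph{physical} if each $P_i$ is nondecreasing with values in $[0,1]$. The physical states form a compact set, which is forward invariant for $b\ge0$ by Lemma \ref{L22}. This set has empty interior, so we need the following lemma to know that bifurcating solutions are nonnegative.

\subsection{Positivity}
\begin{lemma}\label{L51}
Let $P^0$ be a physical equilibrium at the parameter $b_0$. Let $P(t)$ be a stationary or periodic real solution of \eqref{semi} at a parameter $b\ge0$. If $|b-b_0|+\sup_t\|P(t)-P^0\|$ is small enough, then $P$ is physical.
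\end{lemma}
\begin{proof}
Let $\ml$ be the linearization at $P^0$. By Lemma \ref{L42} there is an invariant splitting $X=X_+\oplus X_-$ with $\dim X_+<\infty$, and a number $\gamma>0$, such that for $t\ge0$
\[
\|e^{t\ml}|_{X_-}\|\le Ce^{-3\gamma t},\qquad\|e^{-t\ml}|_{X_+}\|\le Ce^{\gamma t}.
\]
By density, $X_-$ has a complement $V\subset C_c^\infty(0,1)\times C_c^\infty(0,W)$. It is the graph of a linear map $\Lambda:X_+\to X_-$. Since the derivatives of $P^0_i$ are continuous and positive, all points of $P^0+V$ near $P^0$ are physical.

The function $P+y$ solves \eqref{semi} if and only if $\dot y=\ml y+\mn(t,y)$, where $\mn(t,0)=0$ and $\mn$ has a small Lipschitz constant near $y=0$. Let $p=P(0)-P^0$, and consider
\begin{gather*}
y(t)=e^{t\ml}\big(\Lambda(p_++\xi)-p_-\big)+\int_0^te^{(t-s)\ml}\mn_-\,ds-\int_t^\infty e^{(t-s)\ml}\mn_+\,ds,\\
\xi=-\int_0^\infty e^{-s\ml}\mn_+\,ds,
\end{gather*}
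where $\mn=\mn(s,y(s))$. The right side is a contraction on a small ball for the norm $\sup_{t\ge0}e^{2\gamma t}\|y(t)\|$. Its fixed point satisfies $P(0)+y(0)\in P^0+V$. Thus $P+y$ is physical for all $t\ge0$. Since $y(t)\to0$ and $P$ is periodic, $P$ is physical too.
\end{proof}

\subsection{A branch of equilibria}
At $b=0$ there is a physical equilibrium, by Lemma \ref{L22} and compactness. It is admissible by Lemma \ref{L41}. We claim that its linearization has no eigenvalue with $\re\lambda\ge0$.

The equation for $p_2$ is closed when $b=0$. In the notation of Section \ref{S4}, an eigenfunction satisfies
\[
c_2\psi'+\lambda\psi=\delta j,\qquad\psi(0)=\frac{\delta j}j,\qquad\int g_2\psi=0,\qquad\int vg_2\psi=\delta j.
\]
Suppose that $\delta j=1$. If $\lambda$ is real, then $\psi>0$, which is impossible. Otherwise $\lambda\psi=1-(1-\lambda/j)e^{-\lambda\tau}$, and the last condition becomes $\int vg_2e^{-\lambda\tau}=\int vg_2$. This is also impossible. Hence $\delta j=0$ and $p_2=0$. The remaining equation is $zp_1'+(\lambda+A)p_1=-F\int_v^1p_1$. It gives $\|p_1\|_{L^1}\le A(1)\|p_1\|_{L^1}$, and $A(1)<1$. This proves the claim.

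By this claim and Lemmas \ref{L42} and \ref{L43}(iii), $\ml$ is invertible at every admissible equilibrium with $0\le b\le b_1$. The implicit function theorem continues such an equilibrium uniquely and analytically in $b$. The continuation is physical by Lemma \ref{L51}, and admissible by Lemma \ref{L41}(v). The admissible equilibria form a compact set. We therefore obtain an analytic branch $P^b$, $0\le b\le b_1$, of admissible equilibria. At $b=b_1$, Proposition \ref{P41} gives part (i) of the theorem.

\subsection{Hopf bifurcation}
Let $\ml_b$ be the linearization at $P^b$, and let $s(b)$ be the maximum of $-1/8$ and the spectral bound of $\ml_b$. The operator $e^{\ml_b}$ is norm continuous in $b$, so $s$ is continuous by Lemma \ref{L42}. We know that $s(0)<0<s(b_1)$.

Let $b_*$ be the supremum of those $b$ for which $s<0$ on $[0,b]$ except at finitely many points. Then $0<b_*<b_1$ and $s(b_*)=0$. For $b$ near $b_*$, the eigenvalues $\lambda_k(b)$ close to the imaginary axis are those of a real matrix depending analytically on $b$. The function $\prod_{k,l}(\lambda_k+\lambda_l)$ is therefore analytic. It vanishes when there is an imaginary eigenvalue, and it does not vanish where $s<0$. So there is no imaginary eigenvalue in a punctured neighborhood of $b_*$. By the definition of $b_*$, we have $s<0$ just to the left of $b_*$ and $s>0$ just to the right.

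Proposition \ref{P22}, applied to $p=P-P^b$, yields nonconstant periodic solutions
\[
P_n=P^{b_n}+\xi_n+\Phi(\xi_n,b_n).
\]
They are physical for large $n$ by Lemma \ref{L51}. Suppose that infinitely many of them have constant flux. The functions $\dot\xi_n/|\dot\xi_n(0)|$ solve the variational equation along $\xi_n$. A subsequence converges locally uniformly to a nonzero solution of $\dot\xi=\ml_{b_*}\xi$ in $X_c$, on which the functional $\delta j$ vanishes identically. The complex span of this orbit contains an eigenvector with an imaginary eigenvalue and with $\delta j=0$. This contradicts Lemma \ref{L43}(iii), and part (ii) follows.

Finally, let $g(t)$ be a periodic solution with nonconstant flux, and denote time averages by a bar. Then $g(t/\e)\rightharpoonup\bar g$ and $\overline{Q(g)}=0$. Since $\rho$ is constant, \eqref{mom} gives
\[
\langle Q(\bar g),v\rangle=\bar j^{\,2}-\overline{j^2}<0.
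\]
Thus $\bar g$ is not an equilibrium. \qed

\section{Hydrodynamic limit for dilute traffic: Proof of Theorem \ref{T3}}\label{S6}
\subsection{The equilibria}
Let $U=(\varrho,G)$, with the norm $|U|=|\varrho|+|G|$ of $L^1(\mu)\times L^1(dv\,d\mu)$. Write $\mb(U)=FB+A\bar G$. The $L^1$ norms of $F$ and $\bar G$ are at most $|U|$, so $\mb$ is the quadratic map of a bilinear form of norm at most $2$. If $|U|,|U'|\le1/12$, then
\begin{equation}\label{B}
|\mb(U)|\le\tfrac1{72},\qquad|\mb(U)-\mb(U')|\le\tfrac13|U-U'|.
\end{equation}
We have $\|\ma^{-1}\|\le1$. Hence, for $|\varrho|\le1/24$, the equation $G=\ma^{-1}\mb(\varrho,G)$ has a unique solution $\mg(\varrho)$ in the ball $|G|\le1/24$. The map $\mg$ is smooth and has Lipschitz constant at most $1/2$. Every equilibrium with marginal $\varrho$ lies in this ball, since $0\le G\le\varrho$. With Lemma \ref{L22}, this proves the first assertion.

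The norms $\|\cdot\|_\sigma$ are submultiplicative, so \eqref{B} and the construction of $\mg$ are valid in these norms as well.

\subsection{Uniform bounds}
Fix $T<\sigma_3<\sigma_2<\sigma_1<\sigma$, and write $\|\cdot\|=\|\cdot\|_{\sigma_1-t}$. Transport and relaxation do not increase the total variation of any Fourier coefficient of $g$. Picard iteration, as in Lemma \ref{L22}, therefore gives a local nonnegative solution with $\|g\|+\|\pa_xg\|<\infty$. The formula $Q_i(g)=Bf-Ag$ gives
\[
\|Q_i(g)\|\le2\|U\|\|g\|,\qquad\|\pa_xQ_i(g)\|\le4\|g\|\|\pa_xg\|.
\]
So the solution continues within $[0,T]$ as long as $\|U\|$ stays bounded. We take for $\mu$ the spatial mean of the marginal of $g$. It is conserved, and by positivity it dominates all Fourier coefficients of this marginal.

By Lemma \ref{L21}, equation \eqref{PF} reads
\begin{equation}\label{sys}
\pa_t\varrho+\pa_x\Big(w\varrho-\int_0^wG\Big)=0,\qquad\pa_tG+\pa_x\Big(vG-\int_0^vG\Big)=\frac1\e\big(\mb(U)-\ma G\big).
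\end{equation}
We estimate each Fourier coefficient. The terms $ikw\hat\varrho$ and $ikv\hat G$ do not affect the $L^1$ norms. The term $ik\int_0^v\hat G$ is absorbed by the decrease of the weight $e^{(\sigma_1-t)|k|}$. Thus
\begin{align*}
\frac d{dt}\|\varrho\|+\|\pa_x\varrho\|&\le\|\pa_xG\|,\\
\e\frac d{dt}\|G\|+\|G\|&\le2\|U\|^2,\\
\e\frac d{dt}\|\pa_xG\|+\|\pa_xG\|&\le4\|U\|\big(\|\pa_x\varrho\|+\|\pa_xG\|\big).
\end{align*}
As long as $\|U\|\le1/12$, the quantity $\|\varrho\|+\frac32\e\|\pa_xG\|$ is nonincreasing. Hence $\|\varrho\|\le1/25+C\e$, and also $\|G\|\le1/25$. For small $\e$, the solution therefore exists on $[0,T]$ and satisfies $\|\varrho^\e\|,\|G^\e\|<1/24$.

\subsection{Error estimate}
In the norm $\|\cdot\|_{\sigma_2-t}$, the functions $\pa_xU^\e$, $\pa_t\varrho^\e$ and $\pa_t\mg(\varrho^\e)$ are bounded uniformly in $\e$. Let $\tilde G^\e=G^\e-\mg(\varrho^\e)$. Then \eqref{sys} and \eqref{B} give
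\[
\e\frac d{dt}\|\tilde G^\e\|_{\sigma_2-t}+\frac23\|\tilde G^\e\|_{\sigma_2-t}\le C\e,\qquad\mbox{so that}\qquad\|\tilde G^\e\|_{\sigma_2-t}\le C\big(\e+e^{-t/(2\e)}\big).
\]
Thus $\varrho^\e$ solves \eqref{LWR} up to the term $\pa_x\int_0^w\tilde G^\e$.

We now use the norm $\|\cdot\|=\|\cdot\|_{\sigma_3-t}$, and put $\tilde\varrho=\varrho^\e-\varrho^{\e'}$. Differentiating the fixed point equation for $\mg$ in $x$ and arguing as for \eqref{B}, we get
\[
\|\pa_x(\mg(\varrho^\e)-\mg(\varrho^{\e'}))\|\le\tfrac12\|\pa_x\tilde\varrho\|+C\|\tilde\varrho\|.
\]
Consequently
\[
\frac d{dt}\|\tilde\varrho\|\le C\|\tilde\varrho\|+\|\pa_x\tilde G^\e\|+\|\pa_x\tilde G^{\e'}\|,
\]
and Gr\"onwall's lemma gives $\|\tilde\varrho\|\le C(\e+\e')$. So $\varrho^\e$ converges with rate $\e$ to a nonnegative solution $\varrho$ of \eqref{LWR}, and $\|G^\e-\mg(\varrho)\|\le C(\e+e^{-t/(2\e)})$. An integration by parts in $v$ shows that $d_{BL}(g,g')\le|U-U'|$. The stated estimate follows. \qed

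\end{document}
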